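# Open substacks with separated moduli spaces: classification by the cliques of a finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi:\mathcal X\to X$ be an adequate moduli space. For $\mathcal X$ smooth and locally reductive, Wang and Zhang classified the open substacks whose moduli space is again $X$. We treat all open substacks whose moduli space is separated over $X$, and we allow arbitrary singularities. We attach a finite graph to $\mathcal X$. In characteristic zero, its maximal cliques correspond bijectively to the maximal such opens. In every characteristic they bound the number of these opens. For smooth $\mathcal X$, the complement of any open with a moduli space proper over $X$ is a union of attracting images. We also extend the Wang–Zhang theorem itself to $\mathbb Q$-factorial stacks, without local reductivity.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, and all stacks and algebraic spaces are quasi-separated. We fix a nonempty algebraic stack $\mathcal X$ of finite type over $k$ and an adequate moduli space $\pi:\mathcal X\to X$ such that $\pi$ has affine diagonal.

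An open substack $\mathcal U\subseteq\mathcal X$ is a **moduli open** if it has an adequate moduli space $U$ and the induced map $U\to X$ is separated. It **preserves** $\pi$ if $U\to X$ is an isomorphism. The preimage of an open subspace of $U$ is again a moduli open, and is called **saturated** in $\mathcal U$. So the problem is to classify the moduli opens that are **maximal** for saturated inclusion.

### 1.1. Previous results

* Wang and Zhang [WZ, Main Theorem] assume that $\mathcal X$ is smooth and locally reductive, with separated diagonal. This implies our hypotheses [WZ, Lemma 4.4]. They show that finitely many opens preserve $\pi$. The boundaries of these opens are unions of divisorial attracting images, and they form a simplicial complex determined by weights.
* Zhang [Z1] then proved that any finite type stack over a noetherian base has finitely many universally closed opens. This contains the finiteness part of [WZ]. It does not cover non-proper moduli spaces, and it leaves classification to future work [Z1, §1.2].
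* For reductive groups acting on complex varieties, Białynicki-Birula [BB] proved that there are finitely many maximal opens with a separated good quotient.
* Classifications are known for subtorus actions on toric varieties [BS, BH], for proper quotients of smooth varieties by tori (Heinloth–Zhang; see [Z1, §1]), and for particular stacks such as the one in [BDP]. For a connected reductive group in characteristic zero, [Z2, Cor. 4.14] describes the opens with a separated good quotient in terms of those for a maximal torus.

I know of no earlier classification of moduli opens for general stacks.

### 1.2. New results

A *point* is a point of the topological space of a stack, not necessarily closed. We write $x\rightsquigarrow y$ if $y\in\overline{\{x\}}$.

Let $\Theta=[\mathbb A^1/\mathbb G_m]$. A *filtration* is a point $f$ of $\operatorname{Filt}(\mathcal X)=\operatorname{Map}(\Theta,\mathcal X)$. It has ends $f(1)\rightsquigarrow f(0)$ in $\mathcal X$. We call $f$ **stationary** if $f(0)=f(1)$.

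For a discrete valuation ring (DVR) $R$ over $k$ with uniformizer $\varpi$, put
$$\mathrm{ST}_R=[\operatorname{Spec}(R[s,t]/(st-\varpi))/\mathbb G_m],\qquad a\cdot(s,t)=(as,a^{-1}t),$$
as in [AHH]. A map $h:\mathrm{ST}_R\to\mathcal X$ restricts to filtrations $h^+$ on $\{t=0\}$ and $h^-$ on $\{s=0\}$. They have a common end $h(0)=h^\pm(0)$.

**Definition.** Filtrations $f,g$ are **opposed** if $h^+\rightsquigarrow f$ and $h^-\rightsquigarrow g$ for some such $h$. Points $x,y$ of $\mathcal X$ are **compatible** if, whenever $f,g$ are opposed with $f(1)=x$ and $g(1)=y$, both $f$ and $g$ are stationary.

Call two points equivalent if they are compatible with the same points. Let $\Gamma(\mathcal X)$ be the graph whose vertices are the classes of self-compatible points, with an edge between distinct compatible classes. For a clique $\sigma$, let $B_\sigma\subseteq|\mathcal X|$ be the union of its classes, and put
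$$\mathcal U_\sigma=\{x: x\rightsquigarrow b\text{ for some }b\in B_\sigma\}.$$

**Theorem A.**

1. There are finitely many equivalence classes, and each is constructible. In particular $\Gamma(\mathcal X)$ is finite.
2. Suppose $\operatorname{char}k=0$. Then $\sigma\mapsto\mathcal U_\sigma$ is a bijection from the maximal cliques of $\Gamma(\mathcal X)$ to the maximal moduli opens. The set of polystable points of $\mathcal U_\sigma$ is $B_\sigma$. Every moduli open is saturated in some $\mathcal U_\sigma$.
3. In any characteristic, (2) holds with "moduli open" replaced by "open that is $\Theta$-reductive and S-complete over $X$".
4. In any characteristic, every moduli open is saturated in a maximal one, and the number of maximal ones is at most the number of maximal cliques.

Polystability and saturation for the opens in (3) are defined in §3.

For smooth stacks the graph is determined by discrete data. The **type** of a filtration is the connected component $Z$ of $\operatorname{Grad}(\mathcal X)=\operatorname{Map}(B\mathbb G_m,\mathcal X)$ that contains its associated graded point. Inversion on $\mathbb G_m$ gives an involution $Z\mapsto -Z$. The **attracting image** of [WZ] is $\mathcal A_Z=\{f(1): f\text{ has type }Z\}$.

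**Theorem B.** In any characteristic:

1. If $\mathcal X$ is smooth, two filtrations are opposed if and only if their types are opposite.
2. Let $\mathcal U$ be an open with an adequate moduli space proper over $X$. If $\mathcal X$ is smooth, then $\mathcal X\setminus\mathcal U$ is a union of attracting images. For arbitrary $\mathcal X$, it is a union of the sets $\mathcal A^+_\ell$ constructed in Proposition 4.4. If $\mathcal U$ is dense, then $\mathcal U=\mathcal U_\sigma$ for a maximal clique $\sigma$.

A line bundle $\mathcal L$ has **weight** $m$ at a filtration $f$ if $f^*\mathcal L\cong\mathcal O_\Theta(m[0])$. The weight is locally constant on $\operatorname{Filt}(\mathcal X)$. It is negative exactly when $f^*\mathcal L$ has no nonzero section.

**Theorem C.** Let $\mathcal X$ be normal, in any characteristic.

1. The opens preserving $\pi$ are exactly the moduli opens $\mathcal U_\sigma$, with $\sigma$ a maximal clique, for which the $k$-points of $B_\sigma$ map bijectively to $X(k)$. In characteristic zero the condition "moduli open" is automatic.
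2. Let $\mathcal D$ be an effective Cartier divisor. Then $\mathcal X\setminus\mathcal D$ preserves $\pi$ if and only if each irreducible component of $\mathcal D$ equals $\operatorname{ev}_1(F)$ for an irreducible component $F$ of $\operatorname{Filt}(\mathcal X)$ on which $\mathcal O(\mathcal D)$ has negative weight.
3. There are finitely many sets $\operatorname{ev}_1(F)$. If $\mathcal X$ is $\mathbb Q$-factorial, the boundaries of the preserving opens are unions of prime divisors from this collection. They form a simplicial complex whose faces are determined by (2).

For smooth locally reductive $\mathcal X$, parts (2) and (3) give the Main Theorem of [WZ]. Example 8.3 shows that $\mathbb Q$-factoriality cannot be dropped from (3).

Two questions are not settled here. In positive characteristic I do not prove that every $\mathcal U_\sigma$ has an adequate moduli space. I also give no graph-theoretic test for properness.

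## 2. Preliminaries

We write $K$ for an algebraically closed extension of $k$. The stacks $\operatorname{Filt}(\mathcal X)$ and $\operatorname{Grad}(\mathcal X)$ are algebraic and locally of finite type [AHR1, Thm. 5.10]. We use the following standard facts.

**(P1)** In a locally noetherian algebraic stack, every specialization is realized by a map from the spectrum of a DVR. Every DVR has a complete extension with the same uniformizer and algebraically closed residue field.

**(P2)** Let $\mathcal Y\to Y$ be a universally closed finite type map of noetherian stacks. Given a DVR-valued point of $Y$, any lift of its generic point extends after an extension of DVRs [AHH, App. A].

**(P3)** Let $q:\mathcal Y\to Y$ be an adequate moduli space, with $\mathcal Y$ of finite type over $k$. Then $Y$ is of finite type, and $q$ is surjective and universally closed. Two $K$-points have the same image if and only if their closures in $\mathcal Y_K$ meet [A, Thms. 5.3.1, 6.3.3]. Adequate moduli spaces are universal for maps to algebraic spaces [AHR2, Thm. 3.12].

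**(P4)** The stabilizer dimension $d(x)$ is bounded and upper semicontinuous on $\mathcal X$. A $K$-point $x$ is locally closed in $\mathcal X_K$, of dimension $-d(x)$. So any other $K$-point in its closure has strictly larger $d$. In particular, $f$ is non-stationary if and only if $d(f(0))>d(f(1))$.

A **test stack** is $\mathcal S=\Theta_R$ or $\mathcal S=\mathrm{ST}_R$. It is regular and has a unique closed point $0$, of codimension two. Its good moduli space is $\operatorname{Spec}R$, so every map from $\mathcal S$ to an algebraic space factors through $\operatorname{Spec}R$. With $L=\operatorname{Frac}R$, the complement $\mathcal S^\circ=\mathcal S\setminus0$ is
$$\Theta_R^\circ=\Theta_L\cup_{\operatorname{Spec}L}\operatorname{Spec}R,\qquad \mathrm{ST}_R^\circ=\operatorname{Spec}R\cup_{\operatorname{Spec}L}\operatorname{Spec}R.$$

The next lemma is in [AHH] for locally reductive stacks. We prove it without that hypothesis.

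**Lemma 2.1.** Let $\mathcal Y\to Y$ be an adequate moduli space with affine diagonal. Fix a map $\operatorname{Spec}R\to Y$ and a test stack $\mathcal S$ over $R$. Every $Y$-morphism $\mathcal S^\circ\to\mathcal Y$ extends uniquely to a $Y$-morphism $\mathcal S\to\mathcal Y$.

*Proof.* After base change, $\mathcal Y$ is adequately affine over $R$ [A, Prop. 4.2.1] and has affine diagonal.

If $Z$ is a scheme flat over $\mathcal S$, write $Z^\circ$ for the preimage of $\mathcal S^\circ$. By flat base change, the direct image of $\mathcal O_{Z^\circ}$ is $\mathcal O_Z$. Since the diagonal is affine, $\mathcal Y(Z)\to\mathcal Y(Z^\circ)$ is fully faithful. This gives uniqueness. Since $\mathcal Y$ satisfies fpqc descent [LM, Cor. 10.7], it also reduces existence to extending the map over one faithfully flat affine cover of $\mathcal S$.

Let $(A,\mathfrak m)$ be the local ring of the standard atlas of $\mathcal S$ at the origin. Then $Z=\operatorname{Spec}A$ is faithfully flat over $\mathcal S$. Choose a smooth cover $P\to\mathcal Y$ with $P$ affine, and put
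$$Q^\circ=Z^\circ\times_{\mathcal Y}P,\qquad C=\Gamma(Q^\circ,\mathcal O),\qquad Q=\operatorname{Spec}C.$$
The map $Q^\circ\to Z^\circ$ is affine, smooth and surjective. Hence $Q\times_ZZ^\circ=Q^\circ$. The map $Q^\circ\to P$ extends to $Q$. It remains to show that $C$ is faithfully flat over $A$.

Let $a,b$ be regular parameters of $A$. Multiplication by $a$ is injective on $C$. The ring $C/aC$ embeds in $\Gamma(Q^\circ\cap\{a=0\},\mathcal O)$, where $b$ is a unit. So the Koszul complex gives $\operatorname{Tor}^A_i(A/\mathfrak m,C)=0$ for $i>0$.

We deduce that $\operatorname{Tor}^A_i(M,C)=0$ for all finite $M$ and $i>0$, by induction on $\dim M$. It suffices to treat $M=A/\mathfrak p$ with $\mathfrak p\ne\mathfrak m$ prime. Choose $c\in\mathfrak m\setminus\mathfrak p$. By induction $\operatorname{Tor}_{i+1}(M/cM,C)=0$, so $c$ acts injectively on $\operatorname{Tor}_i(M,C)$. That module is supported at $\mathfrak m$, so it is zero. Thus $C$ is flat.

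If $\mathfrak mC=C$, then $Q^\circ=Q$ is affine, so $Z^\circ\to\mathcal Y$ is an affine morphism. Then $Z^\circ$ is adequately affine, hence affine [A, Thm. 4.3.1]. This is false for the punctured spectrum of a regular local ring of dimension two. ∎

**Lemma 2.2.**

(a) If $f$ is a filtration and $f(1)\rightsquigarrow y$, there is a filtration $f'$ with $f\rightsquigarrow f'$ and $f'(1)=y$. Hence $\operatorname{ev}_1(\overline{\{f\}})=\overline{\{f(1)\}}$.

(b) Let $\mathcal U\subseteq\mathcal X$ be open and universally closed over $X$, and let $z\in\overline{\mathcal U}$. There is $h:\mathrm{ST}_R\to\mathcal X$ with $h^+(1)=z$ and $h^-(1)\in\mathcal U$.

*Proof.* (a) Realize $f(1)\rightsquigarrow y$ by $\gamma:\operatorname{Spec}R\to\mathcal X$. Replace $L$ by a suitable finitely generated extension and $R$ by a DVR of it dominating $R$. Then $f$ is represented by a map $\Theta_L\to\mathcal X$ with value $\gamma_L$ at $1$. This gives a map $\Theta_R^\circ\to\mathcal X$ over $\pi\gamma$. Extend it by Lemma 2.1, and let $f'$ be the special fibre.

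(b) Choose $\gamma:\operatorname{Spec}R\to\mathcal X$ with generic point in $\mathcal U$ and closed point $z$. By (P2), after extending $R$, there is $\gamma':\operatorname{Spec}R\to\mathcal U$ with $\gamma'_L\cong\gamma_L$ and $\pi\gamma'=\pi\gamma$. Glue $\gamma$ and $\gamma'$, and apply Lemma 2.1. ∎

Being opposed is a symmetric relation, and it is preserved when either filtration is specialized. We also need:

**(O)** Every filtration $f$ equals $h^+$ for some $h$ with $h^-(1)=f(0)$. We write $f^*=h^-$, so that $f$ and $f^*$ are opposed.

To see this, compose $f:\Theta_K\to\mathcal X$ with the map $\mathrm{ST}_{K[[\varpi]]}\to\Theta_K$ given by $(s,t)\mapsto s$.

## 3. Valuative opens

Call an open $\mathcal U\subseteq\mathcal X$ **valuative** if every map from a test stack $\mathcal S$ to $\mathcal X$ that sends $\mathcal S^\circ$ into $\mathcal U$ also sends $0$ into $\mathcal U$. By Lemma 2.1, this says exactly that $\mathcal U\to X$ is $\Theta$-reductive and S-complete in the sense of [AHH].

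**Lemma 3.1.**

(a) Moduli opens are valuative.

(b) A valuative open that has an adequate moduli space is a moduli open.

(c) In characteristic zero, every valuative open is a moduli open.

*Proof.* (a) Let $q:\mathcal U\to U$ be the moduli space. Its diagonal is a base change of that of $\pi$, so it is affine. Let $e:\mathcal S\to\mathcal X$ send $\mathcal S^\circ$ into $\mathcal U$. Then $qe|_{\mathcal S^\circ}$ factors through $\operatorname{Spec}R$. For $\Theta_R$, this holds because $\Theta_L\to U$ factors through $\operatorname{Spec}L$. For $\mathrm{ST}_R$, it holds because $U\to X$ is separated. Lemma 2.1 for $q$ gives an extension $\mathcal S\to\mathcal U$. By uniqueness in Lemma 2.1 for $\pi$, this extension is $e$.

(b) Let $u_1,u_2\in U(R)$ agree generically and have the same image in $X(R)$. By (P2) and (P3), after extending $R$ they lift to $R$-points of $\mathcal U$ with isomorphic generic points. Lemma 2.1 extends these to a map $\mathrm{ST}_R\to\mathcal X$, which lands in $\mathcal U$. Its composite to $U$ factors through $\operatorname{Spec}R$. So $u_1=u_2$, and $U\to X$ is separated.

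(c) This is [AHH, Thm. A] over the base $X$. That theorem concerns finite type stacks with affine diagonal over a noetherian algebraic space of characteristic zero. It says that such a stack has a separated good moduli space if and only if it is $\Theta$-reductive and S-complete. ∎

The two valuative criteria combine into one condition on pairs.

**Lemma 3.2.** An open $\mathcal U$ is valuative if and only if
$$f,g\text{ opposed and }f(1),g(1)\in\mathcal U\quad\Longrightarrow\quad f(0),g(0)\in\mathcal U.\tag{$*$}$$

*Proof.* Let $\mathcal U$ be valuative. Suppose $h^+\rightsquigarrow f$, $h^-\rightsquigarrow g$ and $f(1),g(1)\in\mathcal U$. Since $\mathcal U$ is open, $h^\pm(1)\in\mathcal U$. So $h(\mathrm{ST}_R^\circ)\subseteq\mathcal U$, and hence $h(0)\in\mathcal U$.

By (P1), the specialization $h^+\rightsquigarrow f$ is realized by a map $\Theta_{R'}\to\mathcal X$. The three points of $\Theta^\circ_{R'}$ go to $h^+(1)$, $h(0)$ and $f(1)$, which lie in $\mathcal U$. Hence $f(0)\in\mathcal U$. By symmetry $g(0)\in\mathcal U$.

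Conversely, assume $(*)$. For a map $h$ from $\mathrm{ST}_R$, apply $(*)$ to $h^+$ and $h^-$. For a map from $\Theta_R$, let $f\rightsquigarrow f'$ be its two fibres, and suppose $f(0),f'(1)\in\mathcal U$. Then $f'$ is opposed to $f^*$, and $f^*(1)=f(0)$. So $f'(0)\in\mathcal U$. ∎

For any open $\mathcal U$, call $x\in\mathcal U$ **polystable** if every filtration with $f(1)=x$ and $f(0)\in\mathcal U$ is stationary. Let $\operatorname{ps}(\mathcal U)$ be the set of such points. For $B\subseteq|\mathcal X|$, let $\operatorname{Gen}(B)$ be the set of points specializing to a point of $B$. By (P4),
$$\mathcal U=\operatorname{Gen}(\operatorname{ps}(\mathcal U)).\tag{1}$$

For opens $\mathcal V\subseteq\mathcal U$, call $\mathcal V$ **saturated** in $\mathcal U$ if $f(1)\in\mathcal V$ and $f(0)\in\mathcal U$ imply $f(0)\in\mathcal V$.

The next lemma shows that these are the usual notions when a moduli space exists. Part (a) follows the idea of deducing the Hilbert–Mumford criterion from S-completeness, as in [AHH2].

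**Lemma 3.3.** Let $\mathcal U$ be valuative.

(a) A $K$-point of $\mathcal U$ is polystable if and only if it is closed in $\mathcal U_K$.

(b) An open $\mathcal V\subseteq\mathcal X$ is a saturated open of $\mathcal U$ if and only if $\operatorname{ps}(\mathcal V)\subseteq\operatorname{ps}(\mathcal U)$. In that case $\mathcal V$ is valuative.

(c) If $q:\mathcal U\to U$ is an adequate moduli space, the saturated opens of $\mathcal U$ are the preimages of opens of $U$.

*Proof.* (a) Closedness is unaffected by enlarging $K$, so a closed point is polystable.

Suppose $x$ is not closed. Then it specializes in $\mathcal U_K$ to a $K$-point $y$ with $d(y)>d(x)$. Realize this by $\gamma:\operatorname{Spec}R\to\mathcal U_K$. After extending $R$, the point $\gamma_L$ is isomorphic to the constant point $x_L$. The map $\pi\gamma$ is constant, because $\pi(x)$ is closed in $X_K$.

Glue the constant family $x_R$ to $\gamma$. Lemma 2.1 gives $h$ with $h^+(1)=x$ and $h^-(1)=y$. Then $h(0)\in\mathcal U$ and $d(h(0))\ge d(y)>d(x)$. So $x$ is not polystable.

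(b) If $\mathcal V$ is saturated in $\mathcal U$, then $\operatorname{ps}(\mathcal V)\subseteq\operatorname{ps}(\mathcal U)$ by definition, and $\mathcal V$ inherits $(*)$.

Conversely, assume this inclusion. Then $\mathcal V\subseteq\mathcal U$ by (1). Let $f(1)\in\mathcal V$ and $f(0)\in\mathcal U$. By (1) and Lemma 2.2(a), there is $f\rightsquigarrow f'$ with $f'(1)=b\in\operatorname{ps}(\mathcal V)$. Applying $(*)$ to $f'$ and $f^*$ gives $f'(0)\in\mathcal U$. Since $b\in\operatorname{ps}(\mathcal U)$, we get $f'(0)=b$. Thus $f(0)\rightsquigarrow b$, and $f(0)\in\mathcal V$.

(c) Preimages are saturated, because $q(f(0))=q(f(1))$.

Let $\mathcal V$ be saturated, and let $x\in\mathcal V(K)$ and $y\in\mathcal U(K)$ have the same image. Choose a closed point $b$ of $\mathcal V_K$ in the closure of $x$. By (a) and (b), $b$ is closed in $\mathcal U_K$. By (P3), $y\rightsquigarrow b$, so $y\in\mathcal V$. Hence $\mathcal V$ is the preimage of the open set $U\setminus q(\mathcal U\setminus\mathcal V)$. ∎

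## 4. Finiteness of the compatibility relation

**Lemma 4.1.** Let $R$ be complete, let $A=R[s,t]/(st-\varpi)$, and let $I=(s,t)$ or $I=(\varpi)$. Let $C$ be a smooth graded $A$-algebra. Every graded $A$-algebra map $C\to A/I$ lifts to a graded $A$-algebra map $C\to A$.

*Proof.* By smoothness, a graded map $C\to A/I^m$ has an $A$-algebra lift $\psi$ to $A/I^{m+1}$. For homogeneous $c$, replace $\psi(c)$ by its component of degree $\deg c$. The discarded components lie in the square-zero ideal $I^m/I^{m+1}$, so the result is again an $A$-algebra map.

Each graded piece of $A$ is free of rank one over $R$, and the $I$-adic filtration induces the $\varpi$-adic topology on it. So we can pass to the limit degree by degree. ∎

Let a torus $T$ act on an affine scheme $V$. For a cocharacter $\lambda$, let $V_\lambda\subseteq V$ be the closed attractor, where the limit $r_\lambda(v)=\lim_{a\to0}\lambda(a)v$ exists. Then $\operatorname{Filt}([V/T])=\coprod_\lambda[V_\lambda/T]$ by [HL, Thm. 1.4.8].

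**Lemma 4.2.** There are a torus $T$, an affine $T$-scheme $V$ of finite type, and a smooth representable surjection $[V/T]\to\mathcal X$ with these properties.

(a) If $R$ is complete with algebraically closed residue field, every $h:\mathrm{ST}_R\to\mathcal X$ lifts to $[V/T]$.

(b) The induced maps $\phi_\lambda:V_\lambda\to\operatorname{Filt}(\mathcal X)$ are smooth and jointly surjective.

*Proof.* Choose an étale surjection $X'\to X$ with $X'$ affine. Then $\mathcal X'=\mathcal X\times_XX'$ is of finite type with affine diagonal. By [HL, Lemma 4.4.6], such a stack admits a smooth representable surjection $[V/T]\to\mathcal X'$, with $V$ affine and $T$ a torus, that is surjective on $\operatorname{Grad}$.

(In the locally reductive case, which includes characteristic zero, this is elementary. One can arrange $\mathcal X'=[V/\mathrm{GL}_n]$ and take $T$ to be the diagonal torus.)

The map $[V/T]\to\mathcal X'$ is affine. Indeed, its pullback to an affine scheme is an algebraic space of the form $[V'/T]$ with $V'$ affine, and this is affine by Serre's criterion.

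(a) Since $R$ is strictly henselian, $h$ lifts to $\mathcal X'$. The pullback of $[V/T]$ along this lift is given by a smooth graded $A$-algebra $C$. Surjectivity on $\operatorname{Grad}$ gives a graded map $C\to A/(s,t)$. Apply Lemma 4.1.

(b) A smooth representable map induces a smooth map on $\operatorname{Filt}$ [HL, Prop. 1.3.1]. Surjectivity follows from (a) and the construction in (O). ∎

Fix this chart, and write $p:V\to\mathcal X$ for the induced map. The filtration $\phi_\lambda(v)$ has ends $p(v)$ and $p(r_\lambda v)$.

Let $P_\lambda\subseteq V\times V$ be the fibre over $a=0$ of the closure of
$$\{(a,v,\lambda(a)v):a\neq0\}\subseteq\mathbb A^1\times V\times V.$$
This degeneration of the diagonal is suggested by Drinfeld's interpolation [D].

**Lemma 4.3.** As $\lambda$ and $\mu$ range over all cocharacters, there are only finitely many possibilities for each of the following:

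(a) the pair $(V_\lambda,r_\lambda)$;

(b) the closed set $P_\lambda$;

(c) the closed subset $\phi_\mu^{-1}\big(\overline{\{\phi_\lambda(v)\}}\big)$ of $V$, where $v\in V$ is fixed and $\lambda$ satisfies $v\in V_\lambda$.

*Proof.* Embed $V$ equivariantly as a closed subscheme of a $T$-module $\mathbb A^m$.

(a) The pair depends only on the signs of $\lambda$ on the weights of $\mathbb A^m$.

(b) Let $T$ act on $\mathbb A^m\times\mathbb A^m\subseteq\mathbb P^{2m}$ through the second factor. Let $\Delta\subseteq\mathbb P^{2m}$ be the closure of the diagonal of $V$. Then $P_\lambda$ is the affine part of the flat limit $\lim_{a\to0}\lambda(a)\Delta$.

The relevant Hilbert scheme embeds equivariantly in the projectivization of a finite-dimensional $T$-module. There, a point has finitely many limits under cocharacters, since each limit retains a subset of its weight components.

(c) The diagonal of $\mathcal X$ is quasi-affine, because that of $\pi$ is affine and that of $X$ is quasi-affine. So $W=V\times_{\mathcal X}V$ is a quasi-affine $T^2$-scheme of finite type, and $[W/T^2]=[V/T]\times_{\mathcal X}[V/T]$. Therefore $V_\lambda\times_{\operatorname{Filt}(\mathcal X)}V_\mu$ is the space of maps $\mathbb A^1\to W$ that are equivariant for the cocharacter $(\lambda,\mu)$. Let $W_{\lambda,\mu}\subseteq|W|$ be its image under evaluation at $1$.

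Being quasi-affine, $W$ is covered by finitely many invariant affine opens. An equivariant map $\mathbb A^1_K\to W$ lands in any of them that contains the image of $0$. So $W_{\lambda,\mu}$ is the union of the attractors of these opens. By the argument of (a), it takes finitely many values.

Finally,
$$\phi_\mu^{-1}(\phi_\lambda(v))=\operatorname{pr}_2\big(\operatorname{pr}_1^{-1}(v)\cap W_{\lambda,\mu}\big).$$
Since $\phi_\mu$ is open and $V_\mu$ is closed in $V$, the set in (c) is the closure of this set in $V$. ∎

Let $f\mapsto f^{(n)}$ be the endomorphism of $\operatorname{Filt}(\mathcal X)$ induced by the $n$-th power map of $\Theta$. It preserves both ends of a filtration, and $\phi_\lambda(v)^{(n)}=\phi_{n\lambda}(v)$.

**Proposition 4.4.** There is a family of pairs $(F^+_\ell,F^-_\ell)$ of irreducible closed subsets of $\operatorname{Filt}(\mathcal X)$ with the following properties.

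(L1) If $f\in F^+_\ell$ and $g\in F^-_\ell$, then $f^{(n)}$ and $g^{(n)}$ are opposed for some $n\ge1$.

(L2) Every opposed pair lies in some $F^+_\ell\times F^-_\ell$.

(L3) Put
$$\mathcal A^\pm_\ell=\{f(1):f\in F_\ell^\pm\},\qquad \mathcal N^\pm_\ell=\{f(1):f\in F^\pm_\ell\text{ non-stationary}\}.$$
The $\mathcal A^\pm_\ell$ are closed and irreducible, and the $\mathcal N^\pm_\ell$ are constructible. Only finitely many distinct sets occur among them.

*Proof.* An index $\ell$ consists of a cocharacter $\lambda$ and the generic point of an irreducible component of $P_\lambda$. Let $v,w\in V$ be the two projections of that point.

By (P1), this point is the reduction of a pair $\tilde v,\tilde w\in V(R)$ satisfying $\tilde w=\lambda(u\varpi^n)\tilde v$ over $L$, where $u\in R^\times$ and $n\geq1$. The formulas
$$\lambda(us^n)\tilde v\ \text{ on }\{s\ne0\},\qquad \lambda(t^{-n})\tilde w\ \text{ on }\{t\ne0\}$$
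agree on the overlap. Since $V$ is affine, they extend over the origin to an $n\lambda$-equivariant map $\operatorname{Spec}R[s,t]/(st-\varpi)\to V$.

Thus $v\in V_\lambda$ and $w\in V_{-\lambda}$, and we obtain $h$ with $h^+=\phi_{n\lambda}(v)$ and $h^-=\phi_{-n\lambda}(w)$. Define
$$F^+_\ell=\overline{\{\phi_\lambda(v)\}},\qquad F^-_\ell=\overline{\{\phi_{-\lambda}(w)\}}.$$
For $f\in F^+_\ell$ and $g\in F^-_\ell$ we have $h^+\rightsquigarrow f^{(n)}$ and $h^-\rightsquigarrow g^{(n)}$. This proves (L1).

For (L2), it suffices to treat a pair $(h^+,h^-)$. By (P1) and Lemma 4.2, we may assume that $h$ lifts to $[V/T]$. By the graded Nakayama lemma, every line bundle on $\mathrm{ST}_R$ comes from a character of $\mathbb G_m$. So the lift is given by a cocharacter $\lambda$ and a $\lambda$-equivariant map $H(s,t)$ to $V$.

Equivariance gives $H(\varpi,1)=\lambda(\varpi)H(1,\varpi)$ over $L$. Hence $(H(1,0),H(0,1))\in P_\lambda$. Moreover $h^+=\phi_\lambda(H(1,0))$ and $h^-=\phi_{-\lambda}(H(0,1))$. Any component of $P_\lambda$ through this point gives the required $\ell$.

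For (L3), Lemma 4.3(b) shows that only finitely many points $v,w$ occur. By Lemma 2.2(a), $\mathcal A^+_\ell=\overline{\{p(v)\}}$ and $\mathcal A^-_\ell=\overline{\{p(w)\}}$. Also
$$\mathcal N_\ell^\pm=\bigcup_\mu p\Big(\big\{y\in\phi_\mu^{-1}(F^\pm_\ell): d(p(r_\mu y))>d(p(y))\big\}\Big).$$
Each term is constructible, by (P4) and Chevalley's theorem. By Lemma 4.3(a) and (c), all terms come from one finite list independent of $\ell$ and $\mu$. ∎

## 5. Proof of Theorem A

**Part (1).** By (L1) and (L2), the set of incompatible pairs in $|\mathcal X|\times|\mathcal X|$ is
$$\bigcup_\ell\ (\mathcal N^+_\ell\times\mathcal A^-_\ell)\cup(\mathcal A^+_\ell\times\mathcal N^-_\ell).$$
So every equivalence class belongs to the finite Boolean algebra generated by the sets in (L3).

**Parts (2) and (3).** Call $B\subseteq|\mathcal X|$ a **bunch** if any two of its points, distinct or not, are compatible. The name is borrowed from [BH]. By part (1), every bunch lies in a maximal one. The maximal bunches are the sets $B_\sigma$ for maximal cliques $\sigma$, so they are constructible. By Lemma 3.2, $\operatorname{ps}(\mathcal V)$ is a bunch whenever $\mathcal V$ is valuative.

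Let $B$ be a maximal bunch, and put $\mathcal U=\operatorname{Gen}(B)$.

*Step 1. If $x\rightsquigarrow b\in B$ and $x\notin B$, there is a non-stationary $f$ with $f(1)=x$ and $f(0)\rightsquigarrow b$.*

Suppose not. We show that $B\cup\{x\}$ is a bunch, contradicting maximality. Let $f,g$ be opposed, with $f(1),g(1)\in B\cup\{x\}$. If $f(1)=x$, use Lemma 2.2(a) to choose $f\rightsquigarrow f'$ with $f'(1)=b$. Otherwise put $f'=f$. Define $g'$ in the same way.

Then $f',g'$ are opposed and $f'(1),g'(1)\in B$, so both are stationary. If $f(1)=x$, then $f(0)\rightsquigarrow f'(0)=b$, so $f$ is stationary by our supposition. Otherwise $f=f'$ is stationary. The same holds for $g$.

*Step 2. $\mathcal U$ is open.*

For a constructible set $E$, put
$$\delta(E)=\{f(1):f(0)\in E\}=\bigcup_\lambda p\big(r_\lambda^{-1}(p^{-1}E)\big).$$
This set contains $E$, and it is constructible by Lemma 4.3(a). Each application of Step 1 strictly increases $d$. Hence $\mathcal U=\delta^N(B)$ with $N=\max d$. So $\mathcal U$ is constructible. It is stable under generization, and therefore open.

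*Step 3. $\mathcal U$ is valuative.*

Let $f,g$ be opposed, with $f(1),g(1)\in\mathcal U$. Specialize them to $f',g'$ with $f'(1),g'(1)\in B$. These are opposed, hence stationary. So $f(0)\rightsquigarrow f'(0)\in B$, and likewise for $g$. This proves $(*)$.

*Step 4. $\operatorname{ps}(\mathcal U)=B$.*

Let $f(1)\in B$ and $f(0)\in\mathcal U$. Since $f^*(1)=f(0)$, we can specialize $f^*$ to a filtration $g$ with $g(1)\in B$. Then $f$ and $g$ are opposed, so $f$ is stationary. Thus $B\subseteq\operatorname{ps}(\mathcal U)$. The right side is a bunch by Step 3, so equality holds.

By (1) of §3 and Lemma 3.3(b), the map $\operatorname{ps}$ embeds the valuative opens, ordered by saturated inclusion, into the bunches, ordered by inclusion. Its image contains every maximal bunch, by Steps 2–4. This proves part (3). Part (2) follows by Lemmas 3.1 and 3.3(c).

**Part (4).** Fix a maximal clique $\sigma$. Let $\mathcal V_1,\mathcal V_2$ be moduli opens saturated in $\mathcal U_\sigma$. Their intersection is saturated in both. By Lemma 3.3(c) and uniqueness of adequate moduli spaces, their moduli spaces glue to an adequate moduli space of $\mathcal V_1\cup\mathcal V_2$. This union is saturated in $\mathcal U_\sigma$, hence valuative. By Lemma 3.1(b) it is a moduli open.

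Since $\mathcal X$ is noetherian, there is therefore a largest moduli open $\mathcal M_\sigma$ saturated in $\mathcal U_\sigma$. By part (3), every moduli open is saturated in some $\mathcal U_\sigma$, and hence in $\mathcal M_\sigma$. So the maximal moduli opens are the maximal members of the finite family $\{\mathcal M_\sigma\}$. ∎

**Corollary 5.1.** In characteristic zero, a set of points lies in the polystable locus of some moduli open if and only if each of its subsets with at most two elements does.

*Proof.* Both conditions say that the set is a bunch. ∎

## 6. Proof of Theorem B

**Part (1).** The filtrations $h^+$ and $h^-$ have opposite types, and specialization preserves type. So opposed filtrations have opposite types.

Now let $\mathcal X$ be smooth. Then $V$ and its attractors are smooth [D, Prop. 1.4.20], so $\operatorname{Filt}(\mathcal X)$ is smooth. The locus $F_Z$ of filtrations of type $Z$ is a connected component [WZ, §4.1], hence irreducible. It suffices to show that the generic points of $F_Z$ and $F_{-Z}$ are opposed.

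Choose $\lambda$ and a point of $V_\lambda$ mapping into $F_Z$. Let $E$ be the connected component of the $\lambda$-fixed locus that contains its limit. The sets $E^\pm=r_{\pm\lambda}^{-1}(E)$ are connected and open in $V_{\pm\lambda}$, so they are irreducible. Since $\phi_{\pm\lambda}$ is open, it sends the generic point of $E^\pm$ to the generic point of $F_{\pm Z}$.

Both maps $E^\pm\to E$ are surjective. So, for a suitable $K$, the generic points of $E^\pm$ are represented by $K$-points $v^\pm$ with the same limit. The maps $\lambda(s)v^+$ and $\lambda(t)^{-1}v^-$ glue to an equivariant map
$$\operatorname{Spec}K[s,t]/(st)\to V.$$
Apply Lemma 4.1 with $R=K[[\varpi]]$, $I=(\varpi)$ and $C=A\otimes_k\mathcal O(V)$. We obtain $h:\mathrm{ST}_R\to\mathcal X$ such that $h^\pm$ is the generic point of $F_{\pm Z}$.

**Part (2).** The open $\mathcal U$ is valuative and universally closed over $X$. Let $z\notin\mathcal U$. We find $\ell$ with $z\in\mathcal A^+_\ell$ and $\mathcal A^+_\ell\cap\mathcal U=\varnothing$.

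Suppose $z\notin\overline{\mathcal U}$. The constant filtration at $z$ is opposed to itself, so $z$ lies in some $\mathcal A^+_\ell$. This set is irreducible and not contained in $\overline{\mathcal U}$. Hence it misses $\mathcal U$.

Suppose $z\in\overline{\mathcal U}$. Take $h$ as in Lemma 2.2(b), and choose $\ell$ with $h^\pm\in F^\pm_\ell$. Then $z\in\mathcal A^+_\ell$. If some $f\in F^+_\ell$ had $f(1)\in\mathcal U$, then (L1) and $(*)$, applied to $f$ and $h^-$, would give $h(0)\in\mathcal U$. This is impossible, because $z\rightsquigarrow h(0)$.

This argument uses only (L1), (L2) and irreducibility. For smooth $\mathcal X$, part (1) shows that the pairs $(F_Z,F_{-Z})$ have these properties. So $\mathcal X\setminus\mathcal U$ is then a union of sets $\mathcal A_Z$.

Finally, let $\mathcal U$ be dense. By Theorem A(3) it is saturated in some $\mathcal U_\sigma$. For $z\in\mathcal U_\sigma$, take $h$ as in Lemma 2.2(b). Then $h(0)\in\mathcal U_\sigma$ by $(*)$. Saturation, applied to $h^-$, gives $h(0)\in\mathcal U$. Hence $z\in\mathcal U$, and $\mathcal U=\mathcal U_\sigma$. ∎

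## 7. Proof of Theorem C

**Part (1).** The connected components of $\mathcal X$ are the preimages of those of $X$. They are irreducible by normality. So any open that surjects onto $X$ is dense.

If $\mathcal U$ preserves $\pi$, then $\mathcal U=\mathcal U_\sigma$ by Theorem B(2). By Lemma 3.3(a), the $k$-points of $B_\sigma$ are the closed points of $\mathcal U$. They map bijectively to $X(k)$ by (P3).

Conversely, let $\mathcal U_\sigma$ satisfy the stated conditions, with moduli space $U$. Then $u:U\to X$ is separated, of finite type and bijective on $k$-points. So $u$ is quasi-finite and surjective, and $\mathcal U_\sigma$ is dense.

Work étale locally on $X$. A section of $u_*\mathcal O_U$ integral over $\mathcal O_X$ is a rational function on $\mathcal X$ integral over $\mathcal O_{\mathcal X}$. By normality it is regular, so it lies in $\pi_*\mathcal O_{\mathcal X}=\mathcal O_X$. Thus the normalization of $X$ in $U$ is $X$. By Zariski's main theorem, $u$ is an open immersion, hence an isomorphism.

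**Part (2).** Put $\mathcal U=\mathcal X\setminus\mathcal D$, and let $\tau$ be the canonical section of $\mathcal O(\mathcal D)$.

Suppose $\mathcal U$ preserves $\pi$. Let $z$ be the generic point of a component of $\mathcal D$, and take $h$ as in Lemma 2.2(b). The only prime divisors of $\mathrm{ST}_R$ are $\{s=0\}$ and $\{t=0\}$. So $h^*\mathcal D=m\{t=0\}$ with $m>0$. Since $st=\varpi$, this divisor is linearly equivalent to $-m\{s=0\}$. Hence $\mathcal O(\mathcal D)$ has weight $-m$ at $h^+$.

Let $F$ be an irreducible component of $\operatorname{Filt}(\mathcal X)$ through $h^+$. The weight is negative on $F$, so $f^*\tau=0$ for every $f\in F$. Thus $\operatorname{ev}_1(F)\subseteq\mathcal D$. This set is closed and irreducible by Lemma 2.2(a), and it contains $z$. So it equals $\overline{\{z\}}$.

Conversely, assume the condition on components. Then every point of $\mathcal D$ is $f(1)$ for a filtration $f$ of negative weight. This property persists under étale base change on $X$, since $\Theta_K\to X$ factors through $\operatorname{Spec}K$.

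The inclusion of $\mathcal U$ is affine, so $\mathcal U\to X$ is adequately affine. It remains to show, for $X$ affine and connected, that every $\psi\in\Gamma(\mathcal U,\mathcal O)$ extends to $\mathcal X$. Write $\mathcal D=\sum m_iD_i$. If $\psi$ has a pole, choose positive integers $a,b$ with
$$\frac ab=\max_i\frac{-\operatorname{ord}_{D_i}\psi}{m_i}.$$
By normality, $\psi^b\tau^a$ is a regular section of $\mathcal O(a\mathcal D)$. It does not vanish at the generic point $z$ of some $D_i$. Pull it back along a filtration of negative weight with $f(1)=z$. We get a nonzero section of a line bundle of negative weight, a contradiction.

**Part (3).** The generic point of $F$ is the image of a generic point $v$ of some $V_\lambda$, and then $\operatorname{ev}_1(F)=\overline{\{p(v)\}}$. By Lemma 4.3(a) there are finitely many such sets.

The boundary of a preserving open in a normal stack has pure codimension one. This is [WZ, Lemmas 2.3 and 2.5], applied étale locally on $X$. If $\mathcal X$ is $\mathbb Q$-factorial, every finite union of prime divisors is the support of an effective Cartier divisor. So part (2) decides whether it can be removed.

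Suppose $\mathcal U$ preserves $\pi$, and $\mathcal U'\supseteq\mathcal U$ is the complement of some of its boundary components. Then $\mathcal U'\to\mathcal X$ is affine, and
$$\mathcal O_X\subseteq\pi_*\mathcal O_{\mathcal U'}\subseteq\pi_*\mathcal O_{\mathcal U}=\mathcal O_X.$$
So $\mathcal U'$ preserves $\pi$, and the boundaries form a simplicial complex. ∎

## 8. Examples

In 8.1 and 8.2 the characteristic is zero, and quotients are algebraic spaces.

**8.1. Quivers.** Let $\mathcal X$ be the stack of representations of a finite quiver with dimension vector $\mathbf d$. It is smooth, and $X$ is affine. A filtration is a representation $M$ with a weighted flag of subrepresentations, and $f(0)=\operatorname{gr}M$. Its type records the weights and the dimension vectors of the graded pieces.

Two representations $M,N$ are compatible if and only if:

> (†) whenever $M'\subseteq M$ and $N'\subseteq N$ are subrepresentations whose dimension vectors add up to $\mathbf d$, both are direct summands.

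Indeed, such $M'$ and $N'$ give two-step filtrations of opposite types. By Theorem B(1), compatibility gives $M\cong M'\oplus M/M'$. Applying $\operatorname{Hom}(M/M',-)$ and counting dimensions shows that $M'\subseteq M$ splits, and likewise for $N'$. Conversely, for two flags of opposite types, (†) makes every step a direct summand, so both filtrations are stationary.

By Theorem A, *the maximal opens with a separated good quotient correspond bijectively to the maximal families of representations in which every pair, distinct or not, satisfies* (†). No stability parameter or quasi-projectivity is assumed.

**8.2. Projective actions.** Let a reductive group $G$ act linearly on a projective scheme $Y$, with affine cone $\widehat Y$. Put $\mathcal X=[\widehat Y/(G\times\mathbb G_m)]$, so that $X=\operatorname{Spec}k$. Then $[Y/G]$ is the complement of the unique closed point of $\mathcal X$. One maximal clique gives $\mathcal X$ itself. The others correspond bijectively to the nonempty maximal invariant opens of $Y$ with a separated good quotient. This application needs singular stacks, because $\widehat Y$ is usually singular even when $Y$ is smooth.

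**8.3. Necessity of $\mathbb Q$-factoriality.** Let $Y$ be the affine toric threefold of the cone over a square, with torus $T$, and let $\mathcal X=[Y/T]$. The preserving opens are given by the nonempty invariant affine opens of $Y$, which correspond to the faces of the cone. Two adjacent toric divisors can be removed together, but neither can be removed alone. So the boundaries do not form a simplicial complex. Theorem C(1) still classifies them.

## References

[A] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014), 489–531.

[AHH] J. Alper, D. Halpern-Leistner, J. Heinloth, *Existence of moduli spaces for algebraic stacks*, Invent. Math. 234 (2023), 949–1038.

[AHH2] J. Alper, D. Halpern-Leistner, J. Heinloth, *Cartan–Iwahori–Matsumoto decompositions for reductive groups*, Pure Appl. Math. Q. 17 (2021).

[AHR1] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020), 675–738.

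[AHR2] J. Alper, J. Hall, D. Rydh, *The étale local structure of algebraic stacks*, arXiv:1912.06162.

[BB] A. Białynicki-Birula, *Finiteness of the number of maximal open subsets with good quotients*, Transform. Groups 3 (1998), 301–319.

[BDP] L. Battistella, A. Di Lorenzo, M. Pernice, *The unbearable projectivity of being a good moduli space of Gorenstein curves of genus one with non-colliding markings*, arXiv:2610.08742.

[BH] F. Berchtold, J. Hausen, *Bunches of cones in the divisor class group – a new combinatorial language for toric varieties*, arXiv:math/0304055.

[BS] A. Białynicki-Birula, J. Święcicka, *A recipe for finding open subsets of vector spaces with a good quotient*, Colloq. Math. 77 (1998), 97–114.

[D] V. Drinfeld, *On algebraic spaces with an action of $\mathbb G_m$*, arXiv:1308.2604.

[HL] D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627.

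[LM] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

[WZ] J. Wang, X. Zhang, *Open substacks preserving moduli spaces: classification and bounds*, arXiv:2610.15831.

[Z1] X. Zhang, *Finiteness of open substacks with proper moduli spaces*, arXiv:2610.16706.

[Z2] X. Zhang, *A Hilbert–Mumford theorem for good quotients*, arXiv:2612.01259.
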